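\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\FC}{\mathrm{FC}_\infty}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Poisson boundary of extensions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
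Let $N$ be a non-elementary hyperbolic normal subgroup of a countable group $G$. We describe the Poisson boundary of every non-degenerate random walk of finite entropy on $G$ in terms of $\partial N$ and of $G/N$, and we determine exactly when it is $\partial N$ itself. This happens for all cyclic extensions, and whenever $N$ has finite centralizer. For instance, the Poisson boundary of $\Aut(\F{d})$ is $\partial\F{d}$. This extends a theorem of Gautero and Math\'eus and proves the finite entropy case of a conjecture of Vershik and Malyutin. The same results hold for Bowditch boundaries and for spaces of ends.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a probability measure $\mu$ on a countable group $G$. We always assume that $\mu$ is {\em non-degenerate}: every element of $G$ is a product of elements of its support. A function $\varphi$ on $G$ is {\em $\mu$-harmonic} when $\varphi(g)=\sum_h\mu(h)\varphi(gh)$ for all $g$, and a probability measure $\lambda$ on a $G$-space $B$ is {\em $\mu$-stationary} when $\lambda=\sum_g\mu(g)\,g\lambda$. For such a measure, the Poisson formula
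\[
\varphi(g)=\int_B f(gb)\,d\lambda(b)
\]
turns each $f\in L^\infty(B,\lambda)$ into a bounded harmonic function. The {\em Poisson boundary} $\Pi(G)$ of $(G,\mu)$ is the space $(B,\lambda)$, unique up to isomorphism, for which this correspondence is an isometric bijection \cite{Fu,KV}. If $K$ is a normal subgroup, $\Pi(G/K)$ denotes the Poisson boundary of $G/K$ for the image of $\mu$.

\medskip

Suppose that $G$ has a normal subgroup $N$ which is hyperbolic and non-elementary, for example a free group $\F{d}$ of finite rank $d\geq2$. Conjugation makes $G$ act on $N$, hence on the Gromov boundary $\partial N$. We write $C$ for the centralizer of $N$ in $G$, which is the kernel of $G\to\Aut(N)$. Our main result is:

\begin{theo}\label{main}
Let $N$ be a non-elementary hyperbolic normal subgroup of a countable group $G$, and let $\mu$ be a non-degenerate probability measure on $G$ with finite entropy. Then $\partial N$ carries a unique $\mu$-stationary probability measure $\lambda$, and $(\partial N,\lambda)$ is the Poisson boundary of $(G,\mu)$ if and only if $C$ acts trivially on $\Pi(G/N)$.

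In particular, $(\partial N,\lambda)$ is the Poisson boundary if $C$ is finite, and also if $G/N$ is cyclic or, more generally, virtually nilpotent.
\end{theo}

Vershik and Malyutin \cite{VM} proved that, when $N$ is free, $\lambda$ is unique and $(\partial N,\lambda)$ is a quotient of the Poisson boundary. They noted that it is the whole boundary in the case of braid groups and measures with finite first moment. In a footnote to their introduction, they conjectured that it is the whole boundary whenever $G\to\Aut(N)$ is injective. Theorem \ref{main} proves this for free groups of finite rank and all measures of finite entropy.

\medskip

Gautero and Math\'eus \cite[Theorem 1]{GM} identified the Poisson boundary of $\F{d}\rtimes_\alpha\Z$ with $\partial\F{d}$ for measures with finite first moment in a word metric, a condition which implies finite entropy. When $\alpha$ grows exponentially, they only need finite entropy and a finite logarithmic moment. They also treated extensions of $\F{d}$ by groups of polynomially growing automorphisms, and cyclic extensions of certain hyperbolic groups. Two cases were explicitly left open: non-cyclic extensions involving exponentially growing automorphisms, and cyclic extensions of closed surface groups with linear growth. Theorem \ref{main} settles both. It involves no moment condition and no hypothesis on growth, and $G$ need not be finitely generated or split over $N$.

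\medskip

When $\partial N$ is not the whole Poisson boundary, the missing part comes from $G/N$:

\begin{theo}\label{joining}
Under the assumptions of Theorem \ref{main}, $(\partial N,\lambda)$ is the Poisson boundary of $G/C$. The Poisson boundary of $(G,\mu)$ is $\partial N\times\Pi(G/N)$, endowed with the joint law of the two limit points of the random walk.
\end{theo}

The extensions for which $\partial N$ serves for all measures at once have an algebraic description. The {\em hyper-FC-centre} $\FC(G)$ is the smallest normal subgroup of $G$ whose quotient has no non-trivial finite conjugacy class.

\begin{theo}\label{algebraic}
Let $N$ be a non-elementary hyperbolic normal subgroup of a countable group $G$. Then $\partial N$, with its stationary measure, is the Poisson boundary for every non-degenerate measure of finite entropy on $G$ if and only if $C\subset\FC(G)$.
\end{theo}

The normal subgroup may also be taken from two larger families.

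\begin{theo}\label{relative}
Theorems \ref{main}, \ref{joining} and \ref{algebraic} remain true for a finitely generated normal subgroup $N$ in each of the following situations.
\begin{itemize}
\item The group $N$ is not virtually cyclic and is hyperbolic relative to a finite family of infinite, finitely generated, proper subgroups whose $N$-conjugacy classes are permuted by $G$. Here $\partial N$ stands for the Bowditch boundary.
\item The group $N$ has infinitely many ends. Here $\partial N$ stands for the space of ends.
\end{itemize}
\end{theo}

The classical tool for identifying a Poisson boundary is the strip criterion of Kaimanovich \cite{Ka}, which is the one used in \cite{GM} and which calls for a moment condition. Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} removed this condition for groups acting on a hyperbolic space $X$ with a WPD element: under finite entropy alone, the Poisson boundary is $\partial X$. Their theorem contains the case $G=N$ of Theorem \ref{main}. Together with the Cannon--Thurston map of Mitra \cite{Mi}, it also gives the case where $G$ is itself hyperbolic. For graph manifold groups, an earlier description of the Poisson boundary is due to Malyutin and Svetlov \cite{MS}.

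Genevois \cite{Ge} and Genevois--Horbez \cite{GH} proved that $\Aut(N)$ is acylindrically hyperbolic. With \cite{CFFT}, this realizes $\Pi(G/C)$ on the boundary of an auxiliary hyperbolic space $X$. We rely on both results. They do not say whether the limit point in $\partial N$ determines the limit point in $\partial X$, and that is what the conjecture of \cite{VM} comes down to. Our main contribution, Theorem \ref{CT} below, is a general reason why it does.

\medskip

Two hypotheses cannot be dropped. It follows from a theorem of Chawla and Frisch \cite{CF} that every group $G$ as in Theorem \ref{main} carries a non-degenerate measure for which $\partial N$ is not the Poisson boundary, so some assumption such as finite entropy is needed. We also give a counterexample in which $N$ is free of infinite rank, $C$ is trivial, $G$ is finitely generated and $\mu$ has finite support.

\medskip

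Section \ref{method} presents the method. Sections \ref{walks} and \ref{generalities} collect what we need about random walks and about groups. Theorem \ref{CT} is proved in Section \ref{amenable}, and the stationary measure is studied in Section \ref{stationary}. Theorems \ref{main}, \ref{joining} and \ref{algebraic} are proved in Section \ref{extensions}. Section \ref{examples} contains examples and counterexamples, and Section \ref{rh} completes the proof of Theorem \ref{relative}.

\section{The method}\label{method}

We construct no compactification of $G$ and use no information on individual automorphisms. The argument rests on the amenability of the action of the {\em subgroup} $N$ on $\partial N$. In the next two statements, $(x_n)$ is the random walk on $G$, and a $\mu$-boundary is an equivariant quotient of the Poisson boundary. Amenable actions are recalled in Definition \ref{reiter}.

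\begin{theorem}\label{CT}
Let $G$ be a countable group acting by isometries on a separable geodesic hyperbolic space $X$ with base-point $o$, and let $N$ be a normal subgroup containing two independent loxodromic isometries. Let $\mu$ be any non-degenerate probability measure on $G$, and let $(B,\lambda)$ be a $\mu$-boundary with limit point $\xi$.

If $N$ acts amenably on $(B,\lambda)$, then there is a measurable $G$-equivariant map $\kappa\colon B\to\partial X$ such that $x_no\to\kappa(\xi)$ almost surely.
\end{theorem}

For $B=\partial N$, one may view $\kappa$ as a measurable Cannon--Thurston map. Its existence requires neither finite entropy nor any properness of the action on $X$.

\begin{corollary}\label{criterion}
Let $G$ be a countable acylindrically hyperbolic group and $\mu$ a non-degenerate measure of finite entropy. A $\mu$-boundary on which some infinite normal subgroup of $G$ acts amenably is the Poisson boundary.
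\end{corollary}

The idea of recognizing the Poisson boundary through amenability comes from Nevo and Sageev \cite[Theorem 9.2]{NS}. They showed that, if the Poisson boundary has a uniquely stationary compact model, then it is the only $\mu$-boundary on which the whole group $G$ acts amenably. In our situation, amenability of the $G$-action on $(\partial N,\lambda)$ is not known in advance; indeed $\Aut(\F{d})$ has non-amenable point stabilizers in $\partial\F{d}$ for $d\geq3$. It is therefore essential to ask for amenability of $N$ only.

\medskip

Here is the mechanism. Amenability attaches to $\xi$ a finitely additive probability on $N$, in an $N$-equivariant way. Inserting a fixed element $c\in N$ into the sequence of increments at time $n$ replaces $\xi$ by $x_ncx_n^{-1}\xi$. For large $n$, this hardly changes any measurable function of $\xi$. Since $x_ncx_n^{-1}$ belongs to $N$, the probability attached to $\xi$ is almost invariant under this element. On the other hand, for a suitable loxodromic $c$, the powers of $x_ncx_n^{-1}$ produce many disjoint copies of any set which stays away from $\zeta=\lim x_no$. Such a set must have mass zero. So the probability is concentrated at $\zeta$, and $\xi$ determines $\zeta$.

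\section{Random walks and $\mu$-boundaries}\label{walks}

\subsection{Boundaries and quotients}

Let $h_1,h_2,\dots$ be independent elements of $G$ with law $\mu$, defined as the coordinates on the product space, and let $\theta$ be the shift on this space. We write $\PP$ and $\EE$ for probability and expectation, and we set $x_n=h_1\cdots h_n$.

A {\em $\mu$-boundary} is a standard Borel $G$-space $B$ together with a random point $\xi\in B$, the {\em limit point}, which is a measurable function of the increments and satisfies $\xi=h_1\cdot(\xi\circ\theta)$ almost surely. We endow $B$ with the law $\lambda$ of $\xi$. These spaces are exactly the equivariant quotients of $\Pi(G)$, see \cite{Ka}. We have $\xi=x_n\xi_n$, where $\xi_n=\xi\circ\theta^n$ has law $\lambda$ and is independent of $h_1,\dots,h_n$. Hence $\lambda$ is stationary. Choosing $k$ with $\mu^{*k}(g)>0$, we obtain for every $g\in G$ a constant $r_g$ such that
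\begin{equation}\label{harnack}
g\lambda\leq r_g\lambda .
\end{equation}

A product of two $\mu$-boundaries, with the joint law of the limit points, is a $\mu$-boundary. A $\mu$-boundary whose limit point determines the limit point in $\Pi(G)$ is the Poisson boundary.

If $K$ is normal in $G$, then $\Pi(G/K)$ is a $\mu$-boundary. The bounded harmonic functions on $G/K$ are the left $K$-invariant bounded harmonic functions on $G$. Therefore
\begin{equation}\label{kernel}
\Pi(G)=\Pi(G/K)\quad\Longleftrightarrow\quad K\text{ acts trivially on }\Pi(G).
\end{equation}

\begin{theorem}\label{FC}
Let $G$ be a countable group.
\begin{enumerate}
\item {\rm(\cite{Ja}, see also \cite{EK})} For every non-degenerate measure, $\FC(G)$ acts trivially on $\Pi(G)$. In particular, $\Pi(G)$ is a point if $G$ is virtually nilpotent.
\item {\rm(\cite[Theorem A]{EK})} If $G$ has no non-trivial finite conjugacy class, there is a non-degenerate measure of finite entropy for which $G$ acts essentially freely on $\Pi(G)$.
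\end{enumerate}
\end{theorem}

\subsection{Entropy}

The entropy of $\mu$ is $H(\mu)=-\sum_g\mu(g)\log\mu(g)$. We write $H(\,\cdot\mid\cdot\,)$ for conditional entropy.

\begin{theorem}[{Kaimanovich \cite[Section 4]{Ka}}]\label{entropy}
Assume that $H(\mu)<\infty$. A $\mu$-boundary with limit point $\xi$ is the Poisson boundary if and only if $H(x_n\mid\xi)=o(n)$.
\end{theorem}

The following consequence is standard.

\begin{corollary}\label{product}
Assume that $H(\mu)<\infty$, and let $K,L$ be normal subgroups with finite intersection. Then $\Pi(G/K)\times\Pi(G/L)$, with the joint law of the limit points, is the Poisson boundary of $(G,\mu)$.
\end{corollary}

\begin{proof}
Let $\xi_K,\xi_L$ be the limit points. The cosets $x_nK$ and $x_nL$ leave $|K\cap L|$ possibilities for $x_n$, so
\[
H(x_n\mid\xi_K,\xi_L)\leq H(x_nK\mid\xi_K)+H(x_nL\mid\xi_L)+\log|K\cap L| .
\]
Apply Theorem \ref{entropy} to the two quotients, and then to $G$.
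\end{proof}

\subsection{Inserting an element into a sample path}

We need two forms of the principle that a late change of the increments has little effect on the limit. The first is measurable.

\begin{lemma}\label{insertion}
Let $(B,\lambda)$ be a $\mu$-boundary with limit point $\xi$. For all $f\in L^\infty(B,\lambda)$ and $g\in G$,
\[
\EE\,\bigl|f(x_ngx_n^{-1}\xi)-f(\xi)\bigr|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Set $\varphi(x)=\int f(xb)\,d\lambda(b)$. Then $\varphi(x_n)=\EE[f(\xi)\mid h_1,\dots,h_n]$, and martingale convergence gives
\[
\varepsilon_n:=\EE\,|f(\xi)-\varphi(x_n)|=\EE\int|f(x_nb)-\varphi(x_n)|\,d\lambda(b)\longrightarrow0 .
\]
Now $x_ngx_n^{-1}\xi=x_ng\xi_n$, and $g\xi_n$ is independent of $x_n$ with law $g\lambda$. By \eqref{harnack},
\[
\EE\,|f(x_ng\xi_n)-\varphi(x_n)|\leq r_g\varepsilon_n .
\]
The expectation in the statement is thus at most $(1+r_g)\varepsilon_n$.
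\end{proof}

The second is topological and classical \cite{Fu,GR}. We recall its proof.

\begin{lemma}\label{limit}
Let $G$ act by homeomorphisms on a compact metrizable space $M$, and let $\lambda$ be a stationary probability measure on $M$. There is a random probability measure $\nu$ such that, almost surely, $x_ng\lambda\to\nu$ weakly for every $g\in G$. Moreover $\EE\,\nu=\lambda$ and $\nu=h_1\cdot(\nu\circ\theta)$.
\end{lemma}

\begin{proof}
Let $f$ be continuous and define $\varphi$ as above. The bounded martingale $\varphi(x_n)$ converges almost surely. Its increments are orthogonal, so
\[
\mu^{*k}(g)\sum_n\EE\,|\varphi(x_ng)-\varphi(x_n)|^2\leq\sum_n\EE\,|\varphi(x_{n+k})-\varphi(x_n)|^2\leq k\|f\|_\infty^2 .
\]
Hence $\varphi(x_ng)$ almost surely has the same limit. Letting $f$ range over a countable dense set of continuous functions gives $\nu$. The last two identities follow by passing to the limit in $\EE\,x_n\lambda=\lambda$ and $x_n\lambda=h_1(h_2\cdots h_n\lambda)$.
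\end{proof}

\section{Generalities about hyperbolic spaces, boundaries and automorphisms}\label{generalities}

\subsection{Actions on hyperbolic spaces}

Let $X$ be a separable geodesic Gromov hyperbolic space, not necessarily proper, with base-point $o$. We refer to \cite{DSU} for the following facts. The space $\overline X=X\cup\partial X$ is separable and metrizable, and $\partial X$ is Polish. The Gromov product at $o$, written $(y|z)$, extends to $\overline X$, and there is $\delta$ such that
\begin{equation}\label{gromov}
(y|w)\geq\min\{(y|z),(z|w)\}-\delta\qquad(y,z,w\in\overline X).
\end{equation}
A sequence $y_n$ converges to $\eta\in\partial X$ if and only if $(y_n|\eta)\to\infty$.

A loxodromic isometry $c$ has two fixed points $c^\pm\in\partial X$. For every $R$, we have $(c^ky|c^+)\to\infty$ as $k\to+\infty$, uniformly over the points $y$ with $(y|c^-)\leq R$. Two loxodromic isometries are {\em independent} if their four fixed points are distinct. An action is {\em non-elementary} if there are two such elements.

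An action is {\em acylindrical} if for every $r$ there are $R$ and $m$ such that, given two points at distance at least $R$, at most $m$ group elements move both of them by at most $r$. This property passes to subgroups. A group is {\em acylindrically hyperbolic} if it has a non-elementary acylindrical action on a geodesic hyperbolic space.

\begin{theorem}[{Osin \cite[Theorem 1.2 and Section 7]{Os}}]\label{osin}
A countable acylindrically hyperbolic group has a non-elementary acylindrical action on a countable hyperbolic graph. Every infinite normal subgroup acts non-elementarily on this graph.
\end{theorem}

\begin{theorem}\label{known}
Let $G$ be a countable group acting non-elementarily on $X$, and let $\mu$ be non-degenerate.
\begin{enumerate}
\item {\rm(Maher--Tiozzo \cite[Theorem 1.1]{MT})} Almost surely, $x_no$ converges to a point $\zeta\in\partial X$.
\item {\rm(Chawla--Forghani--Frisch--Tiozzo \cite[Theorem 1.2]{CFFT})} If the action is acylindrical and $H(\mu)<\infty$, then $\partial X$ with the law of $\zeta$ is the Poisson boundary.
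\end{enumerate}
\end{theorem}

In \cite{CFFT} only one WPD element is required; in an acylindrical action, every loxodromic element is WPD.

\medskip

The next lemma says that a very small set near infinity is displaced from itself by one of two given isometries.

\begin{lemma}\label{displace}
Let $a,b$ be independent loxodromic isometries of $X$, and let $J\geq1$. Let $D_n\subset X$ be non-empty sets such that $\inf\{(y|z):y,z\in D_n\}\to\infty$. Then, for every large enough $n$, there is $c\in\{a,b\}$ such that $c^jD_n\cap D_n=\emptyset$ for $1\leq j\leq J$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, there are fixed $i,j\geq1$ such that both $a^iD_n$ and $b^jD_n$ meet $D_n$ for all $n$. For sequences in $X$, write $y_n\sim z_n$ if $(y_n|z_n)\to\infty$. This relation is transitive by \eqref{gromov}, and it is preserved by any fixed isometry.

Pick $y_n\in D_n$. There is $z_n\in D_n$ with $a^iz_n\in D_n$, whence $a^iy_n\sim a^iz_n\sim y_n$. By iteration, and by the same argument for $b$,
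\begin{equation}\label{asymptotic}
a^{ik}y_n\sim y_n\quad\text{and}\quad b^{jk}y_n\sim y_n\qquad\text{for every fixed }k\geq1 .
\end{equation}

Choose $R$ such that $R-\delta$ exceeds the Gromov product of any two of the four fixed points. By \eqref{gromov}, each $y_n$ has product greater than $R$ with at most one of them. Passing to a subsequence and exchanging $a$ and $b$ if necessary, we may assume that $(y_n|a^+)\leq R$ and $(y_n|a^-)\leq R$ for all $n$. The second inequality provides $k$ such that $(a^{ik}y_n|a^+)>R+\delta$ for all $n$. The first one and \eqref{gromov} then force $(y_n|a^{ik}y_n)\leq R+\delta$. This contradicts \eqref{asymptotic}.
\end{proof}

\subsection{Three classes of normal subgroups}

\begin{definition}\label{admissible}
Let $N$ be a finitely generated normal subgroup of a countable group $G$. The triple $(G,N,M)$ is {\em admissible} in each of the following cases.
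\begin{itemize}
\item[(H)] The group $N$ is non-elementary hyperbolic, and $M$ is its Gromov boundary.
\item[(R)] The group $N$ is hyperbolic relative to a family $\Pp$ as in Theorem \ref{relative}, and $M$ is the Bowditch boundary of $(N,\Pp)$.
\item[(E)] The group $N$ has infinitely many ends, and $M$ is its space of ends.
\end{itemize}
\end{definition}

In cases (H) and (E) we set $\Aa=\Aut(N)$. In case (R), $\Aa$ is the group of automorphisms which permute the conjugacy classes of the members of $\Pp$. The group $\Aa$ is countable, and
\[
\Inn(N)\subset G/C\subset\Aa .
\]

\begin{theorem}[{\cite{Ge}, \cite[Theorems 1.1 and 1.3]{GH}}]\label{aut}
In each of the three cases, $\Aa$ is acylindrically hyperbolic.
\end{theorem}

We call $u\in N$ a {\em north-south element} if it fixes two distinct points $u^\pm\in M$, its {\em poles}, and if $u^k\eta\to u^+$ as $k\to+\infty$, uniformly for $\eta$ in compact subsets of $M\setminus\{u^-\}$. The following properties are standard, see \cite{Tu,Bo1,Bo2}.

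\begin{itemize}
\item[(M1)] The space $M$ is compact, metrizable and has no isolated point, and $N$ acts minimally on it. The group $\Aa$ acts on $M$ by homeomorphisms, and conjugation by $u\in N$ acts as $u$ does.
\item[(M2)] The union $N\cup M$ is a metrizable compactification of $N$. If $u_n\to p\in M$ and $u_n^{-1}\to q\in M$, then $u_n\eta\to p$ uniformly for $\eta$ in compact subsets of $M\setminus\{q\}$.
\item[(M3)] The group $N$ has a free subgroup $\Lambda$ of rank two whose non-trivial elements are all north-south.
\item[(M4)] There is a function $\ell\colon N\to[0,\infty)$ with finite sublevel sets such that
\[
\ell(u_nv_n)=\ell(u_n)+\ell(v_n)+O(1)
\]
whenever $u_n^{-1}$ and $v_n$ converge to distinct points of $M$.
\end{itemize}

Property (M3) is the ping-pong lemma for convergence groups. For (M4) in cases (H) and (R), let $N$ act properly on a proper hyperbolic space with boundary $M$, and let $\ell$ be the displacement of a base-point. The error term is then minus twice a Gromov product, which stays bounded. In case (E), take the word length: the geodesics from $u_n^{-1}$ to $v_n$ all meet a fixed finite set.

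By (M1), $G$ acts on $M$ and $C$ acts trivially. By (M2), the kernel $W$ of the action of $N$ on $M$ is finite. In particular $C\cap N$ is finite.

\begin{lemma}\label{poles}
Suppose that $u_n\to p\in M$ and $u_n^{-1}\to q\in M$. Then the set $\Fix(u_n)\subset M$ is eventually contained in any given neighbourhood of $\{p,q\}$. If the $u_n$ are north-south, then $u_n^+\to p$.
\end{lemma}

\begin{proof}
If fixed points of $u_n$ converge along a subsequence to a point other than $q$, then this point is $p$ by (M2). This proves the first assertion, and also the second when $p=q$.

If $p\neq q$, let $U\subset M$ be a closed neighbourhood of $p$ which misses $q$. For large $n$ we have $u_nU\subset U$. Iterating $u_n$ on a point of $U\setminus\{u_n^-\}$ shows that $u_n^+\in U$.
\end{proof}

\section{Amenable actions of normal subgroups}\label{amenable}

This section proves Theorem \ref{CT} and Corollary \ref{criterion}. We use Zimmer's notion of amenability \cite{Zi} in the form of a Reiter condition; see \cite{AR} for the equivalence.

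\begin{definition}\label{reiter}
An action of a countable group $N$ on a standard probability space $(B,\lambda)$, preserving the class of $\lambda$, is {\em amenable} if there are measurable maps $\rho_k\colon B\to\Prob(N)$ such that $\|\rho_k(ub)-u\rho_k(b)\|_1\to0$ for every $u\in N$ and almost every $b$.
\end{definition}

We adopt the assumptions of Theorem \ref{CT}, and we let $\zeta=\lim x_no$ be given by Theorem \ref{known}. Fix a non-principal ultrafilter on the integers. For $A\subset N$, let $m_A\in L^\infty(B,\lambda)$ be the weak-$*$ limit, along this ultrafilter, of the functions $b\mapsto\rho_k(b)(A)$. Then $m_A\geq0$, $m_N=1$, and $A\mapsto m_A$ is finitely additive. Composition with $u\in N$ is weak-$*$ continuous, so $m_A(ub)=m_{u^{-1}A}(b)$ almost everywhere.

As $N$ is countable, it follows that for a given $A$, almost every $b$ has the following property:
\begin{equation}\label{packing}
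\sum_{j=1}^Jm_A(u_jb)\leq1\quad\text{for all }u_1,\dots,u_J\in N\text{ such that the sets }u_j^{-1}A\text{ are pairwise disjoint.}
\end{equation}
In particular, we may apply \eqref{packing} at $b=\xi$ with elements $u_j$ which depend on the sample path.

\begin{proposition}\label{vanishing}
Let $A\subset N$, and let $\overline{Ao}$ be the closure of $Ao$ in $\overline X$. Then $m_A(\xi)=0$ almost surely on the event $\{\zeta\notin\overline{Ao}\}$.
\end{proposition}

\begin{proof}
We may assume that $A$ is not empty. Fix $J\geq1$ and two independent loxodromic elements $a_1,a_2\in N$. By Lemma \ref{insertion}, there is a deterministic infinite set $I$ of times along which, almost surely,
\begin{equation}\label{stable}
m_A(x_nc^jx_n^{-1}\xi)\longrightarrow m_A(\xi)\qquad\text{for all }c\in\{a_1,a_2\}\text{ and }1\leq j\leq J .
\end{equation}
Consider a sample path which satisfies \eqref{stable}, for which \eqref{packing} holds at $\xi$, and for which $x_no\to\zeta\notin\overline{Ao}$.

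The products $(y|\zeta)$, $y\in Ao$, are bounded by some $R$. Since $(x_no|\zeta)\to\infty$, inequality \eqref{gromov} gives $(y|x_no)\leq R+\delta$ for all $y\in Ao$, once $n$ is large. Therefore
\[
(x_n^{-1}y\,|\,x_n^{-1}o)=d(o,x_no)-(y|x_no)\longrightarrow\infty
\]
uniformly in $y\in Ao$. By \eqref{gromov} again, the sets $D_n=x_n^{-1}Ao$ satisfy the hypothesis of Lemma \ref{displace}. So, for each large $n$, there is $c\in\{a_1,a_2\}$, depending on $n$, such that $c^{-1}D_n,\dots,c^{-J}D_n$ are pairwise disjoint.

Set $u_j=x_nc^jx_n^{-1}$. These elements belong to $N$ because $N$ is normal. The sets $u_j^{-1}Ao=x_nc^{-j}D_n$ are pairwise disjoint, hence so are the sets $u_j^{-1}A$. By \eqref{packing},
\[
\sum_{j=1}^Jm_A(x_nc^jx_n^{-1}\xi)\leq1 .
\]
Letting $n\to\infty$ in $I$ and using \eqref{stable}, we get $Jm_A(\xi)\leq1$. As $J$ was arbitrary, the proposition follows.
\end{proof}

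\begin{proof}[Proof of Theorem \ref{CT}]
Let $(V_i)$ be a countable basis of open sets of $\overline X$, and set $A_i=\{u\in N:uo\in V_i\}$. Apply Proposition \ref{vanishing} to $A_i$ and to $N\setminus A_i$. Almost surely, for every $i$,
\[
\zeta\in V_i\ \Longrightarrow\ m_{A_i}(\xi)=1\ \Longrightarrow\ \zeta\in\overline{V_i}.
\]
Since $\overline X$ is metrizable, an open set $U$ is the union of those $V_i$ whose closure it contains. Hence, up to a null set,
\[
\{\zeta\in U\}=\bigcup_{i\,:\,\overline{V_i}\subset U}\{m_{A_i}(\xi)=1\}.
\]
Thus $\zeta$ is measurable with respect to the completed $\sigma$-algebra generated by $\xi$. In other words, $\zeta=\kappa(\xi)$ almost surely for some measurable map $\kappa\colon B\to\partial X$.

Finally, $\kappa(x_n\xi_n)=\zeta=x_n(\zeta\circ\theta^n)=x_n\kappa(\xi_n)$. Since $x_n$ and $\xi_n$ are independent and $\mu$ is non-degenerate, $\kappa(gb)=g\kappa(b)$ for all $g\in G$ and almost all $b$.
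\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
Let $X$ be given by Theorem \ref{osin}. The normal subgroup acts non-elementarily on $X$, so Theorem \ref{CT} shows that the limit point of the $\mu$-boundary determines $\zeta$. By Theorem \ref{known}, $\zeta$ is the limit point in the Poisson boundary.
\end{proof}

\section{The stationary measure}\label{stationary}

To apply Corollary \ref{criterion}, we must know that $M$ is a $\mu$-boundary. For free groups this is \cite[Theorem 1]{VM}, where the contraction also comes from conjugates of fixed elements of $N$. The action of $G$ on $M$ is in general not a convergence action, so we give a proof which covers all three classes.

\begin{theorem}\label{unique}
Let $(G,N,M)$ be admissible, and let $\mu$ be any non-degenerate probability measure on $G$. Then:
\begin{enumerate}
\item There is a unique $\mu$-stationary probability measure $\lambda$ on $M$. It is non-atomic and has full support.
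\item Almost surely, $x_n\lambda$ converges to a Dirac measure $\delta_\xi$, and $(M,\lambda)$ is a $\mu$-boundary with limit point $\xi$.
\end{enumerate}
\end{theorem}

A stationary measure $\lambda$ exists by compactness. Its support is $G$-invariant, hence equal to $M$ by (M1). If it had atoms, those of maximal mass would form a finite $G$-invariant set, which (M1) also forbids.

Let $\nu$ be given by Lemma \ref{limit}. The poles of the north-south elements of $N$ form a countable set, and $\EE\,\nu=\lambda$, so almost surely $\nu$ gives no mass to this set. We fix a sample path with this property for which the convergence in Lemma \ref{limit} holds.

Let $\Lambda$ be as in (M3). For $c\in\Lambda\setminus\{1\}$, set $c_n=x_ncx_n^{-1}$, which is a north-south element of $N$. With $\nu_n=x_n\lambda$, we have
\begin{equation}\label{both}
\nu_n\to\nu\qquad\text{and}\qquad c_n\nu_n=x_nc\lambda\to\nu .
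\end{equation}
The sequence $c_n$ leaves every finite subset of $N$. Indeed, if it took a value $u$ infinitely often, \eqref{both} would give $u\nu=\nu$, and $\nu$ would be carried by the poles of $u$.

By a diagonal argument, we may therefore pass to a subsequence of times along which $c_n$ converges to a point $p(c)\in M$ for every $c\in\Lambda\setminus\{1\}$. Lemma \ref{poles} gives $p(c)=\lim c_n^+$. Hence $p(c^j)=p(c)$ for all $j\geq1$.

\begin{lemma}\label{two}
For every $c\in\Lambda\setminus\{1\}$, the measure $\nu$ is carried by $\{p(c),p(c^{-1})\}$.
\end{lemma}

\begin{proof}
Let $O\subset M$ be an open set whose closure misses $p(c)$ and $p(c^{-1})$. For each $j\geq1$, (M2) gives $c_n^jO\cap O=\emptyset$ when $n$ is large. So, given $J$, the sets $c_n^{-1}O,\dots,c_n^{-J}O$ are eventually pairwise disjoint. Applying \eqref{both} to the powers of $c$, we find
\[
J\nu(O)\leq\liminf_n\sum_{j=1}^J\nu_n(c_n^{-j}O)\leq1 .
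\]
Hence $\nu(O)=0$.
\end{proof}

\begin{lemma}\label{dirac}
The measure $\nu$ is a Dirac measure.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{two}, the support of $\nu$ consists of two points $p\neq q$, and $\{p(c),p(c^{-1})\}=\{p,q\}$ for all $c\in\Lambda\setminus\{1\}$. Call $c$ {\em positive} if $p(c)=p$. Exactly one of $c$ and $c^{-1}$ is positive.

Let $c,d$ be positive, so that $cd\neq1$. For $\eta\in M\setminus\{p,q\}$, two applications of (M2) give $d_n\eta\to p$ and then $c_nd_n\eta\to p$. Since also $c_nd_n\eta\to p(cd)$, the product $cd$ is positive. Moreover $c_n^{-1}\to q$ and $d_n\to p$, so (M4) gives
\begin{equation}\label{additive}
\ell(c_nd_n)=\ell(c_n)+\ell(d_n)+O(1).
\end{equation}

Choose a basis $a,b$ of $\Lambda$ consisting of positive elements. Exchanging $a$ and $b$ if necessary, we may assume that the non-trivial element $e=(ab)^{-1}ba$ is positive. Apply \eqref{additive} to both sides of the equality $ba=(ab)e$:
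\[
\ell(b_n)+\ell(a_n)=\ell(a_n)+\ell(b_n)+\ell(e_n)+O(1).
\]
Thus $\ell(e_n)$ is bounded. This is impossible, since $e_n$ leaves every finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemma \ref{dirac}, $\nu=\delta_\xi$ almost surely. Lemma \ref{limit} shows that $\xi$ has law $\lambda$ and that $\xi=h_1\cdot(\xi\circ\theta)$, so $(M,\lambda)$ is a $\mu$-boundary.

Let $\lambda'$ be another stationary measure, with limit point $\xi'$. Lemma \ref{dirac}, applied to $\frac12(\lambda+\lambda')$, shows that $\frac12(\delta_\xi+\delta_{\xi'})$ is almost surely a Dirac measure. Hence $\xi=\xi'$ and $\lambda=\lambda'$.
\end{proof}

\section{Extensions by arbitrary countable groups}\label{extensions}

The following statement contains the four theorems of the introduction.

\begin{theorem}\label{detailed}
Let $(G,N,M)$ be admissible, and let $C$ be the centralizer of $N$ in $G$. For a non-degenerate measure $\mu$ on $G$, let $\lambda$ be the stationary measure on $M$.
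\begin{enumerate}
\item If the image of $\mu$ in $G/C$ has finite entropy, then $(M,\lambda)=\Pi(G/C)$.
\item If $H(\mu)<\infty$, then $M\times\Pi(G/N)$, with the joint law of the limit points, is the Poisson boundary of $(G,\mu)$.
\item If $H(\mu)<\infty$, then $(M,\lambda)=\Pi(G)$ if and only if $C$ acts trivially on $\Pi(G/N)$. This holds if $C$ is finite or if $G/N$ is virtually nilpotent.
\item The equality $(M,\lambda)=\Pi(G)$ holds for all non-degenerate $\mu$ of finite entropy if and only if $C\subset\FC(G)$.
\end{enumerate}
\end{theorem}

One ingredient is still missing.

\begin{proposition}\label{amenability}
For every admissible triple and every non-degenerate $\mu$, the action of $N$ on $(M,\lambda)$ is amenable.
\end{proposition}

In case (H) this is a theorem of Adams \cite{Ad}: a hyperbolic group acts amenably on its boundary with respect to every quasi-invariant measure. Maps $\rho_k$ as in Definition \ref{reiter} are constructed in Germain's appendix to \cite{AR}. Cases (R) and (E) are proved in Section \ref{rh}.

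\begin{proof}[Proof of Theorem \ref{detailed}]
(1) By Theorems \ref{aut} and \ref{osin}, $\Aa$ acts acylindrically on a hyperbolic graph on which its infinite normal subgroup $\Inn(N)$ acts non-elementarily. The intermediate group $G/C$ is therefore acylindrically hyperbolic, and $\Inn(N)$ is an infinite normal subgroup of it.

The point $\xi$ of Theorem \ref{unique} depends only on the images of the increments in $G/C$, so $(M,\lambda)$ is a boundary of the random walk on $G/C$. Pushing the measures $\rho_k$ of Proposition \ref{amenability} forward under $N\to\Inn(N)$, we see that $\Inn(N)$ acts amenably on $(M,\lambda)$. Corollary \ref{criterion} gives the conclusion.

\smallskip

(2) The group $C\cap N$ is finite. Apply Corollary \ref{product} to $C$ and $N$, and use (1).

\smallskip

(3) The group $C$ acts trivially on $M$. By (2), it therefore acts trivially on $\Pi(G)$ if and only if it acts trivially on $\Pi(G/N)$. The equivalence now follows from \eqref{kernel} and (1). If $C$ is finite, it lies in $\FC(G)$ and acts trivially on $\Pi(G)$ by Theorem \ref{FC}. If $G/N$ is virtually nilpotent, then $\Pi(G/N)$ is a point.

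\smallskip

(4) Set $K=\FC(G)$. If $C\subset K$, the equality follows from Theorem \ref{FC}, \eqref{kernel} and (1).

Conversely, suppose that some $c\in C$ does not belong to $K$. Theorem \ref{FC} provides a non-degenerate measure $\mu'$ of finite entropy on $G/K$ such that $c$ acts non-trivially on $\Pi(G/K)$. Choose a set-theoretic section $\sigma\colon G/K\to G$ and a fully supported probability measure $\beta$ of finite entropy on $K$. The measure $\mu=(\sigma_*\mu')*\beta$ has finite entropy and projects to $\mu'$. Its support is the full preimage of the support of $\mu'$, so it is non-degenerate. For this measure, $c$ acts non-trivially on $\Pi(G)$ and trivially on $M$. Hence $(M,\lambda)\neq\Pi(G)$.
\end{proof}

Applying Item (2) successively to $G$, $G/N_1$, $G/N_2$ and so on, we obtain:

\begin{corollary}\label{tower}
Let $\{1\}=N_0\subset N_1\subset\dots\subset N_k$ be normal subgroups of a countable group $G$. Assume that each $N_i/N_{i-1}$ is non-elementary hyperbolic and that $G/N_k$ is virtually nilpotent. For every non-degenerate measure of finite entropy, the Poisson boundary of $G$ is $\prod_{i=1}^k\partial(N_i/N_{i-1})$, with the joint law of the limit points.
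\end{corollary}

\section{Examples}\label{examples}

\subsection{Groups of automorphisms}

Let $N$ be a non-abelian free group of finite rank, or the fundamental group of a closed hyperbolic surface. Let $Q$ be any subgroup of $\Out(N)$, and let $G$ be its preimage in $\Aut(N)$. The centralizer of $N\simeq\Inn(N)$ in $G$ is trivial. So, for every non-degenerate measure of finite entropy, the Poisson boundary of $G$ is the Cantor set, respectively the circle, $\partial N$.

It follows that $\Pi(Q)$ is a quotient of $(\partial N,\lambda)$. For example, the single infinite word produced by such a random walk on $\Aut(\F{d})$ determines the limit of the projected walk in the Poisson boundary of $\Out(\F{d})$.

\subsection{Direct products}

For $G=\F{d}\times Q$ and $N=\F{d}$ we have $C=Q$. By Theorem \ref{main}, $\partial\F{d}$ is the Poisson boundary exactly when $\Pi(Q)$ is a point. The answer may depend on the measure. If $Q$ is the lamplighter group $(\Z/2\Z)\wr\Z$ and $\mu$ has finite support, it is positive precisely when the projection of $\mu$ to $\Z$ has mean zero \cite{KV}.

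If $Q=\F{k}$ with $k\geq2$, the Poisson boundary is $\partial\F{d}\times\partial\F{k}$, and it does not reduce to $\partial\F{d}$. Writing this group as a semi-direct product over a monomorphism $\F{k}\to\Inn(\F{d})$ changes nothing, because the centralizer of $\F{d}$ still acts trivially on $\partial\F{d}$. The statement on direct products in \cite[Theorem 3]{GM} should therefore be restricted to a cyclic second factor.

\subsection{Measures of infinite entropy}

Chawla and Frisch \cite[Theorem 1.4]{CF} proved the following. If $G\neq\FC(G)$ and $\mu$ is non-degenerate, there is a randomized stopping time $\tau$ such that the law $\mu_\tau$ of $x_\tau$ is non-degenerate and some bounded $\mu_\tau$-harmonic function is not $\mu$-harmonic.

This applies to every admissible triple, since $G\neq\FC(G)$ by Theorems \ref{unique} and \ref{FC}. By optional stopping, the $\mu$-stationary measure $\lambda$ on $M$ is $\mu_\tau$-stationary, and it is the only such measure by Theorem \ref{unique}. All its Poisson integrals are $\mu$-harmonic. Hence $(M,\lambda)$ is not the Poisson boundary of $(G,\mu_\tau)$, even when $C$ is trivial.

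\subsection{A normal free subgroup of infinite rank}

\begin{proposition}\label{infinite}
There is a finitely generated group $G$ with a normal free subgroup $F$ of infinite rank such that:
\begin{enumerate}
\item The centralizer of $F$ is trivial, and the action of $F$ on its Cayley tree $T$ extends to an isometric action of $G$.
\item For every finitely supported non-degenerate $\mu$, the space $\partial T$ with the hitting measure is not the Poisson boundary of $(G,\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be free of rank two, and let $Q=(\bigoplus_{z\in\Z^3}L_z)\rtimes\Z^3$ be the wreath product of $L$ with $\Z^3$. Set $Y=L\times\Z^3$, and call $z$ the {\em site} of $(l,z)\in Y$. Let $\Z^3$ act on $Y$ by translating the sites. Let the copy $L_z$ act by left multiplication on $L\times\{z\}$ and trivially elsewhere. This defines a faithful transitive action of $Q$ on $Y$.

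Let $F$ be the free group with basis $Y$, and set $G=F\rtimes Q$. This group is generated by $Q$ and one letter, so it is finitely generated. It acts on $T$ by $(u,q)\cdot v=u\,q(v)$. If $(u,q)$ centralizes $F$, then $q(y)$ is conjugate to $y$ for every letter $y$. Hence $q=1$, and then $u=1$. This proves (1).

Write $h_n=(v_n,s_n)$ and $x_n=(u_n,q_n)$, so that $u_n=u_{n-1}\,q_{n-1}(v_n)$. By Theorem \ref{known}, $u_n$ converges almost surely to an infinite reduced word $\zeta$. Let $\pi\colon G\to\Z^3$ be the projection, and let $\Sigma$ be the finite set of sites of the letters which can occur in $v_1$. Every letter of $\zeta$ has its site in $\bigcup_{n\geq0}(\pi(x_n)+\Sigma)$.

The walk $\pi(x_n)$ on $\Z^3$ has bounded steps and satisfies $\sup_z\PP(\pi(x_n)=z)=O(n^{-3/2})$. So the expected number of its visits to $z-\Sigma$ tends to $0$ as $z\to\infty$. For a suitable $z$, there is thus a positive probability that no letter of $\zeta$ has site $z$. In that event the non-amenable group $L_z$ fixes $\zeta$. However, a group acts amenably on its Poisson boundary \cite{Zi}, and in an amenable action almost every stabilizer is amenable. This proves (2).
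\end{proof}

\section{Relative hyperbolicity and spaces of ends}\label{rh}

It remains to prove Proposition \ref{amenability} in cases (R) and (E). In both cases, points of $M$ may have non-amenable stabilizers in $N$, so the choice of the measure matters. Throughout this section, $\lambda$ and $\xi$ are given by Theorem \ref{unique}.

\subsection{The Bowditch boundary}

\begin{theorem}[{Karpinski \cite[Corollary B]{Kar}}]\label{hyperfinite}
Let $N$ be a finitely generated group, hyperbolic relative to a finite family of subgroups. The orbit equivalence relation of $N$ on the Bowditch boundary is an increasing union of Borel equivalence relations $\mathcal R_k$ with finite classes.
\end{theorem}

\begin{lemma}\label{free}
For $\lambda$-almost every $\eta\in M$, the stabilizer of $\eta$ in $N$ is the finite group $W$.
\end{lemma}

\begin{proof}
Since $N$ is countable, it suffices to show that an element $u\in N$ with $\lambda(\Fix(u))>0$ lies in $W$. By martingale convergence, $x_n\lambda(\Fix(u))\to1$ almost surely on the event $\{\xi\in\Fix(u)\}$. So there are $G$-conjugates $v_n\in N$ of $u$ such that $\lambda(\Fix(v_n))\to1$.

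If the $v_n$ took infinitely many values, then along a subsequence both $v_n$ and $v_n^{-1}$ would converge to points of $M$. Lemma \ref{poles} and the absence of atoms would give $\lambda(\Fix(v_n))\to0$ along this subsequence. Hence the $v_n$ take finitely many values, and $\lambda(\Fix(v_n))=1$ for some $n$. As $\lambda$ has full support, this $v_n$ acts trivially on $M$, and so does $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{amenability} in case {\rm(R)}]
With the notation of Theorem \ref{hyperfinite}, set
\[
E_k(\eta)=\{u\in N:(u^{-1}\eta,\eta)\in\mathcal R_k\}.
\]
This set contains $1$, and it is finite for almost every $\eta$ by Lemma \ref{free}. Let $\rho_k(\eta)$ be the uniform measure on it. Given $v\in N$, we have $(v\eta,\eta)\in\mathcal R_k$ for all large $k$. For these $k$ we get $E_k(v\eta)=vE_k(\eta)$, that is, $\rho_k(v\eta)=v\rho_k(\eta)$.
\end{proof}

\subsection{The space of ends}

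We do not assume that $N$ is accessible. By Stallings' theorem \cite{St}, $N$ acts without inversion on a countable tree $T$ with one orbit of edges, finite edge stabilizers and no fixed vertex. The group $G$ need not act on $T$. Fix a vertex $v$ of $T$ and a finite symmetric generating set $S$ of $N$.

Removing an edge $e$ cuts $T$ into two half-trees $\hh$ and $\hh^*$. Set $N_\hh=\{u\in N:uv\in\hh\}$. If $u\in N_\hh$ and $us\notin N_\hh$ for some $s\in S$, then $u^{-1}e$ is an edge of the segment $[v,sv]$, which leaves finitely many possibilities for $u$. Thus $N_\hh$ has finite boundary in the Cayley graph. If $M_\hh$ denotes the set of ends in the closure of $N_\hh$, it follows that $M=M_\hh\sqcup M_{\hh^*}$ is a partition into clopen sets. Moreover $uM_\hh=M_{u\hh}$ for $u\in N$, and disjoint half-trees give disjoint subsets of $M$.

Given $\eta\in M$, orient each edge of $T$ towards the half-tree $\hh$ for which $\eta\in M_\hh$. At most one edge leaves each vertex. Following the arrows therefore leads either to a vertex or to a point of $\partial T$, and the result does not depend on the starting vertex. This defines an $N$-equivariant Borel map
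\[
\psi\colon M\longrightarrow V(T)\cup\partial T,
\]
where $V(T)$ is the set of vertices.

\begin{lemma}\label{thin}
Almost surely, $\psi(\xi)\in\partial T$.
\end{lemma}

\begin{proof}
Otherwise $\PP(\psi(\xi)=w)>0$ for some vertex $w$. Apply Lemma \ref{insertion} to the indicator function of $\psi^{-1}(w)$ and to each $s\in S$. For $n$ large, there is a positive probability that
\[
\psi(\xi)=w\qquad\text{and}\qquad\psi(x_nsx_n^{-1}\xi)=w\quad\text{for all }s\in S .
\]
By equivariance, every element of $x_nSx_n^{-1}$ then fixes $w$. But this set generates $N$, which fixes no vertex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{amenability} in case {\rm(E)}]
Fix an edge $e$. By Lemma \ref{thin}, $\psi(\eta)\in\partial T$ for $\lambda$-almost every $\eta$. For such an $\eta$, let $E_k(\eta)$ be the set of $u\in N$ such that $ue$ is one of the first $k$ edges of the ray from $v$ to $\psi(\eta)$. Its cardinality is $k$ times the order of the stabilizer of $e$. Let $\rho_k(\eta)$ be the uniform measure on it.

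For $g\in N$, the sets $E_k(g\eta)$ and $gE_k(\eta)$ correspond to the first $k$ edges of the rays from $v$ and from $gv$ to the same point $g\psi(\eta)$. The symmetric difference of these two sets of edges has at most $2d(v,gv)$ elements. Hence
\[
\|\rho_k(g\eta)-g\rho_k(\eta)\|_1\leq\frac{2\,d(v,gv)}{k}\longrightarrow0 .\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{detailed} in all three cases, and with it the proof of Theorem \ref{relative}.

\end{document}
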